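\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\proof}{\par\noindent{\bf Proof:}\quad}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{{\bf A Direct Proof of the Classification of
Finite-Dimensional Triangular Hopf Algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

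\begin{document}
\maketitle

\section{Introduction}

Recall from [AEG] that the Chevalley property of a finite-dimensional Hopf
algebra means that its radical is a Hopf ideal. Etingof and Gelaki [EG3]
classified the triangular Hopf algebras over $\C$ with this property by
septuples of group-theoretical data. Their argument is the last link of a long
chain. It uses the structure of minimal triangular and of local Hopf
superalgebras [G1, AEG], and the semisimple classification [EG1, EG2], which in
turn rests on the Larson--Radford theorem, on Deligne's theorem on Tannakian
categories [De1], and on Movshev's theory of twists [M]. Another route combines
Deligne's theorem on super fiber functors [De2] with the classification of exact
module categories over finite supergroups [EO, G2].

The aim of this paper is to give a short proof which assumes none of these
results. We work with one object, the dual space of a Hopf algebra with its
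product deformed by a twist. We first show that this algebra can be made
commutative, in the super sense, in exactly one way. This recovers the
supergroup. We then show that for a supergroup every such algebra is a Clifford
algebra, with canonical generators, over a semisimple algebra. This recovers the
rest of the septuple. Apart from textbook algebra and the formal dictionary
between Hopf algebras and superalgebras, the only result we quote is Kostant's
description of cocommutative Hopf superalgebras, which [EG3] also uses. The
first step adapts a lemma of Deligne, which is proved here in full. Section 3
lists what is borrowed.

\section{The main theorem}

All Hopf algebras below are finite-dimensional over $\C$, and isomorphisms of
triangular Hopf algebras preserve the $R$-matrix. A twist for $A$ is an
invertible $J\in A\ot A$ such that
$$(\Delta\ot\Id)(J)(J\ot1)=(\Id\ot\Delta)(J)(1\ot J),\qquad
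(\eps\ot\Id)(J)=(\Id\ot\eps)(J)=1.$$
The Hopf algebra $A^J$ has coproduct $J^{-1}\Delta(\cdot)J$ and, if $(A,R)$ is
triangular, $R$-matrix $R^J=J_{21}^{-1}RJ$. Twisting it by $J^{-1}$ gives back
$A$. For invertible $x\in A$ with $\eps(x)=1$, the twist
$J^x=\Delta(x)J(x^{-1}\ot x^{-1})$ is called gauge equivalent to $J$, and
$\Ad(x):A^J\to A^{J^x}$ is an isomorphism. We write $E_J$ for the right
$A$-module algebra $A^*$ with unit $\eps$ and
$$(f\cdot a)(c)=f(ac),\qquad (ff')(c)=(f\ot f')(\Delta(c)J).$$

\begin{Definition}[{[EG3]}]
A triangular septuple $\cS=(G,W,H,Y,B,V,u)$ consists of:
\begin{enumerate}
\item a finite group $G$, a finite-dimensional $G$-module $W$, and a central
$u\in G$ with $u^2=1$ and $u|_W=-1$;
\item a subgroup $H\subseteq G$ and an irreducible projective representation $V$
of $H$ with $(\dim V)^2=|H|$;
\item an $H$-submodule $Y\subseteq W$ and a nondegenerate $B\in(S^2Y)^H$.
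\end{enumerate}
\end{Definition}

An isomorphism of septuples is a compatible pair of isomorphisms $G\to G'$,
$W\to W'$ which matches the other data ($V$ up to projective equivalence). Since
$Y$ is the smallest subspace with $B\in S^2Y$, we may forget $Y$ and let $B$ be
any element of $(S^2W)^H$.

Let us describe the Hopf algebra attached to $\cS$. Suppose that a Hopf
superalgebra has a grouplike element $u$, $u^2=1$, which acts on it by the parity
$p$. Put
$$\theta(a\ot b)=au^{p(b)}\ot b,\qquad
R_u=\tfrac12(1\ot1+1\ot u+u\ot1-u\ot u).$$
The dictionary of [AEG, Section 3] makes it an ordinary Hopf algebra by applying
$\theta$ to the coproduct and to twists, and by replacing an $R$-matrix
$\mathcal R$ with $R_u\theta(\mathcal R)$. This operation is reversible and
commutes with twisting. It turns the supergroup algebra $\C[G]\ltimes\Lambda W$
into the triangular Hopf algebra $K=K(G,W,u)$ with
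$$\Delta(g)=g\ot g,\qquad \Delta(w)=w\ot1+u\ot w,\qquad R=R_u
\qquad (g\in G,\ w\in W).$$
Following [EG2, Section 4], let $J_V$ be a twist for $\C[H]$ such that
$E_{J_V}\cong\End(V)$, with $H$ acting by conjugation (its existence is reproved
below). The element $e^{B/2}J_V$ is a twist for the supergroup algebra, because
$B_{12},B_{13},B_{23}$ commute and $B$ is $H$-invariant. The algebra of [EG3] is
thus
$$A(\cS)=K^{J(H,V,B)},\qquad J(H,V,B):=\theta(e^{B/2})J_V.$$

We can now state the result.

\begin{Theorem}\label{main}
The map $\cS\mapsto A(\cS)$ induces a bijection from isomorphism classes of
triangular septuples onto isomorphism classes of finite-dimensional triangular
Hopf algebras over $\C$, and each of these Hopf algebras has the Chevalley
property.
\end{Theorem}

\begin{Remark}{\rm
This contains the main theorem of [EG3] (Theorem 2.2 there), and for $W=0$ that
of [EG2] over $\C$. That the Chevalley property is automatic was first deduced
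in [EG4] from [De2]. Here it comes for free, since the proof never uses it.}
\end{Remark}

The proof occupies the remainder of the section. Kostant's theorem ([Ko, Theorem
3.3]; see [AEG, Corollary 2.3.5]) says that a finite-dimensional cocommutative
Hopf superalgebra over $\C$ equals $\C[G]\ltimes\Lambda W$, where $G$ is its
group of grouplike elements and $W$ is its space of primitive elements, which is
odd. Note also that $R_u$ determines $u$. Through the dictionary [AEG, Corollary
3.3.3] we get:

\medskip
\noindent $(*)$ {\it A triangular Hopf algebra with $R$-matrix $R_u$, where $u$
is grouplike and $u^2=1$, has the form $K(G,W,u)$. Any isomorphism between two
of them is induced by an isomorphism of the triples $(G,W,u)$.}
\medskip

We need two lemmas. The first is a standard piece of Hopf--Galois theory. For a
right $A$-module algebra $E$, define
$$\gamma:E\ot E\to\Hom_\C(A,E),\qquad \gamma(f\ot f')(a)=f\,(f'\cdot a).$$

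\begin{Lemma}\label{galois}
\begin{enumerate}
\item If $0<\dim E<\infty$ and $\gamma$ is bijective, then $E\cong E_J$ for some
twist $J$.
\item The isomorphisms of module algebras $E_J\to E_{J'}$ are the transposes of
the maps $c\mapsto cx$ with $J'=J^x$. In particular, the automorphisms of $E_J$
correspond to the grouplike elements of $A^J$.
\item The only $A$-stable two-sided ideals of $E_J$ are $0$ and $E_J$.
\end{enumerate}
\end{Lemma}

\proof For $J\in A\ot A$ put $\kappa_J(a\ot c)=(1\ot a)\Delta(c)J$. The map
$\kappa_1$ is bijective, with inverse $c\ot a\mapsto aS^{-1}(c_2)\ot c_1$. So
$\kappa_J$ is bijective exactly when $J$ is invertible.

1. We have $\dim E=\dim A=:N$. Let $A$ act on the second factor of $E\ot E$, and
on $\Hom_\C(A,E)$ by $(\varphi\cdot a)(c)=\varphi(ac)$. Then $\gamma$ is an
isomorphism of modules $E^N\cong(A^*)^N$, so $E\cong A^*$ by the Krull--Schmidt
theorem. The unit is invariant, so after rescaling it corresponds to $\eps$. The
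transpose of the product is an $A$-linear map $A\to A\ot A$, hence of the form
$c\mapsto\Delta(c)J$. The associativity and unit axioms are the twist equations
for $J$, and $J$ is invertible because $\gamma$ is the transpose of $\kappa_J$.

2. The module automorphisms of $A^*$ are the transposes of the maps
$c\mapsto cx$ with $x$ invertible. Such a map respects the products if and only
if $\Delta(x)J=J'(x\ot x)$.

3. The annihilator $L\subseteq A$ of a stable ideal is a left ideal with
$\Delta(L)J\subseteq L\ot L$. Hence $\kappa_J$ embeds $A\ot L$ in $L\ot L$, and
$L$ is $0$ or $A$. \qed

For example, $J_V$ exists. Indeed, for $E=\End(V)$ we have
$\gamma(P\ot Q)(h)=Ph^{-1}Qh$. The operators $h^{-1}$ span $\End(V)$ by
Burnside's theorem, so $\gamma$ is injective, and both sides have dimension
$|H|^2$.

Now let $(A,R)$ be triangular. Let $\cD$ be the category of
$\mathbf Z_2$-graded right $A$-modules of at most countable dimension, where $A$
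and all morphisms preserve parity, with the symmetry
$$m\ot n\mapsto(-1)^{p(m)p(n)}(n\ot m)\cdot R.$$
By a {\it ring} we mean a nonzero commutative algebra $\cO$ in $\cD$. Its ideals
and modules are taken in $\cD$. Every ring has a simple quotient, by Zorn's
lemma. The $\cO$-modules form a symmetric monoidal category under $\ot_\cO$, and
extension of scalars is a symmetric monoidal functor. A {\it line} is a free
$\cO$-module on one homogeneous $A$-invariant generator, that is, a copy of $\cO$
or of its parity shift $\Pi\cO$.

\begin{Lemma}[after Deligne {[De2]}]\label{split}
For every finite-dimensional $X\in\cD$ there is a ring $\cO$ such that
$\cO\ot X$ is a finite direct sum of lines.
\end{Lemma}

\proof Consider all rings $\cO$ and decompositions
$\cO\ot X=L_1\oplus\dots\oplus L_n\oplus M$ in which the $L_i$ are lines; for
example, $\cO=\C$ and $n=0$. The group $S_n$ permutes simply transitively the
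$n!$ nonzero summands $L_{\sigma(1)}\ot_\cO\dots\ot_\cO L_{\sigma(n)}$ of
$\cO\ot X^{\ot n}$. So $\C[S_n]$ acts faithfully on $X^{\ot n}$, and
$n!\le(\dim X)^{2n}$. Thus $n$ is bounded. Choose a decomposition with $n$
maximal. We show that $M=0$. From here on, tensor and symmetric powers are taken
over $\cO$.

Being a summand of $\cO\ot X$, the module $M$ has a dual $M^\vee$. Let
$T=\Sym(M^\vee\oplus M)$, and let $\delta\in M^\vee\ot_\cO M\subseteq T$ be the
coevaluation. It is even and invariant, hence central. Put $\cO'=T/(1-\delta)T$.
The maps $M^\vee\to\cO'$ and $M\to\cO'$ give morphisms
$\cO'\to\cO'\ot_\cO M\to\cO'$ whose composition is $\delta=1$. If $\cO'$ were
nonzero, this would split off one more line. So $\cO'=0$, that is,
$1=(1-\delta)t$ for some $t\in T$. Comparing degrees gives
$t=1+\delta+\delta^2+\cdots$, so $\delta^k=0$ for large $k$. But $\delta^k$ is
the coevaluation of $\Sym^kM$. Hence the symmetrizer of $S_k$ kills $M^{\ot k}$.
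The same argument for $\Pi M$ shows that, for large $k$, so does the
antisymmetrizer.

A Young diagram with $k^2$ boxes has a row or a column of length at least $k$.
So all Young symmetrizers of $S_{k^2}$ kill $M^{\ot k^2}$. They generate the unit
ideal of $\C[S_{k^2}]$, hence $M^{\ot k^2}=0$. Finally, $M$ is a retract of
$M\ot_\cO M^\vee\ot_\cO M$, so for $j\ge2$ the equality $M^{\ot j}=0$ implies
$M^{\ot(j-1)}=0$. Thus $M=0$. \qed

Theorem \ref{main} will follow from two statements.

\begin{Proposition}\label{untwist}
A triangular Hopf algebra $(A,R)$ has a twist $J$ such that $R^J=R_u$ for some
grouplike $u\in A^J$ with $u^2=1$. Such a twist is unique up to gauge
equivalence.
\end{Proposition}

\begin{Proposition}\label{twists}
Fix $(G,W,u)$. The map $(H,V,B)\mapsto J(H,V,B)$ induces a bijection from
$G$-conjugacy classes of triples onto gauge equivalence classes of twists for
$K=K(G,W,u)$.
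\end{Proposition}

\noindent{\bf Proof of Proposition \ref{untwist}:}
By Lemma \ref{galois}(2), a grading which makes $E_J$ an algebra in $\cD$ is
given by a grouplike $u\in A^J$ with $u^2=1$, through
$f(cu)=(-1)^{p(f)}f(c)$. Multiplying $f\ot f'$ before and after applying the
symmetry, and evaluating at $c$, we get respectively
$$(f'\ot f)(\Delta^{op}(c)J_{21})\qquad\mbox{and}\qquad
(f'\ot f)(\Delta^{op}(c)RJR_u).$$
So $E_J$ is commutative in $\cD$ if and only if $R^J=R_u$. By Lemma
\ref{galois}(2), it therefore suffices to show that some $E_J$ is a ring, and
that any two such rings are isomorphic.

Let $X$ be the even module $A^*$ with the action
$(\alpha\cdot a)(c)=\alpha(cS^{-1}(a))$. It is dual to the regular module: we have
$\cO\ot X=\Hom_\C(A,\cO)$, and the invariants of this module are the $A$-linear
maps, that is, the maps $\varphi_f:a\mapsto f\cdot a$ for $f\in\cO$. Call $\cO$
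{\it split} if $\cO\ot X$ is a finite direct sum of lines. A ring which receives
a homomorphism from a split ring is split. So by Lemma \ref{split} there is a
simple split ring $\cO$. We claim that every such ring is isomorphic to some
$E_J$.

A nonzero homogeneous invariant $z\in\cO$ is supercentral, so $z\cO$ is an ideal
and $z\cO=\cO$. An odd $z$ would have $z^2=0$, so $z$ is even and invertible.
Thus the invariants form a field of at most countable dimension over $\C$, which
must be $\C$.

Since $\cO$ is split, $\Hom_\C(A,\cO)$ has an $\cO$-basis of invariants
$\varphi_{f_1},\dots,\varphi_{f_n}$. An element $\sum s_i\varphi_{f_i}$ is
invariant only if all the $s_i$ are invariant, hence scalars. So
$f_1,\dots,f_n$ is a $\C$-basis of $\cO$. As
$\gamma(\sum s_i\ot f_i)=\sum s_i\varphi_{f_i}$, the map $\gamma$ is bijective.
The claim follows from Lemma \ref{galois}(1), and existence is proved.

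Suppose that $E_{J'}$ is also a ring, and let $\cO'$ be a simple quotient of the
ring $\cO\ot E_{J'}$. It is split, so $\dim\cO'=\dim A$ by the claim. The
homomorphisms $\cO\to\cO'\leftarrow E_{J'}$ are injective by Lemma
\ref{galois}(3), hence bijective. So $E_{J'}\cong\cO$. \qed

\noindent{\bf Proof of Proposition \ref{twists}:}
Let $J$ be a twist for $K$, and $E=E_J$. Write $gf=f\cdot g^{-1}$ and
$\partial_wf=f\cdot w$, and grade $E$ by the action of $u$. Then $G$ acts by
automorphisms, $g\partial_wg^{-1}=\partial_{gw}$, and
$$\partial_w(ff')=(\partial_wf)f'+(uf)(\partial_wf').$$
We will extract a triple from $E$, show that it determines $E$, and compute it
for $J=J(H,V,B)$. By Lemma \ref{galois}(2), this will prove the proposition.

\medskip
{\bf 1. The pair $(H,V)$.} Let $F\subseteq E$ be the common kernel of the
$\partial_w$. Then $F=(K/WK)^*=\Fun(G)$ is the algebra $E_{\bar J}$, where
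$\bar J$ is the image of $J$ in $\C[G]\ot\C[G]$. By Lemma \ref{galois}(3), $F$
has no nontrivial $G$-stable ideals. So its radical is zero, and $G$ permutes its
simple factors transitively. Choose a factor $eF=\End(V)$, where $e$ is a central
idempotent, and let $H$ be the stabilizer of $e$. Then $V$ is a projective
representation of $H$, and $F$ is the $G$-algebra induced from $\End(V)$. From
$\dim F=|G|$ we get $(\dim V)^2=|H|$, and from $\End(V)^H\cong F^G=\C$ we get
that $V$ is irreducible.

\medskip
{\bf 2. The tensor $B$.} We claim that for each $\xi\in W^*$ there is exactly
one odd $x_\xi\in E$ such that
\begin{equation}\label{gen}
\partial_wx_\xi=\xi(w)1\quad(w\in W),\qquad
x_\xi a=(ua)x_\xi\quad(a\in F).
\end{equation}
The difference $z$ of two solutions is an odd supercentral element of $F$. So
$zF$ is an ideal with zero square, and $z=0$.

For existence, define $f_\xi\in K^*$ by $f_\xi(wg)=\xi(w)$, and let it vanish in
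all other degrees with respect to $W$. It is odd and satisfies the first
condition. Consequently $d(a):=f_\xi a-(ua)f_\xi$ is killed by all the
$\partial_w$ for $a\in F$. So $d$ is an odd map $F\to F$, and
$d(aa')=d(a)a'+(ua)d(a')$. Every derivation from the semisimple algebra $F$ to a
bimodule is inner, so $d(a)=ya-(ua)y$ for some $y\in F$. As $d$ is odd, we may
replace $y$ by its odd part. Then $x_\xi=f_\xi-y$ is a solution.

By uniqueness, $x_\xi$ is linear in $\xi$, and $gx_\xi=x_{g\xi}$. By
(\ref{gen}), the element
$$b(\xi,\eta):=x_\xi x_\eta+x_\eta x_\xi$$
is killed by all the $\partial_w$ and commutes with $F$, so it lies in the center
of $F$. Thus $e\,b(\xi,\eta)=B(\xi,\eta)e$ for some $B\in(S^2W)^H$. The only
choice made was that of $e$, and changing it conjugates $(H,V,B)$ by an element
of $G$.

\medskip
{\bf 3. The triple determines $E$.} Fix a basis of $W^*$, and let $x_I$ be the
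increasing products of the corresponding distinct elements $x_\xi$. They are right
linearly independent over $F$. Indeed, if $\sum x_Ia_I=0$ and $I$ is maximal with
$a_I\ne0$, then applying the derivations dual to the factors of $x_I$ gives
$\pm a_I=0$. Since $\dim E=2^{\dim W}\dim F$, we get $E=\bigoplus_Ix_IF$. In this
decomposition, the product and the action of $K$ are determined by the
$G$-algebra $F$, by (\ref{gen}), and by
$$gx_\xi=x_{g\xi},\qquad
x_\xi x_\eta+x_\eta x_\xi=\sum_{g\in G/H}(gB)(\xi,\eta)\,ge.$$
All of this depends only on $(H,V,B)$.

\medskip
{\bf 4. Every triple occurs.} Let $J=J(H,V,B)$, with
$B=\sum B_{ij}w_i\ot w_j$. Then
$$J=\Big(1+\tfrac12\sum B_{ij}\,w_iu\ot w_j+\cdots\Big)J_V,$$
where the omitted terms have bidegree $(k,k)$ in $W$ with $k\ge2$. So
$\bar J=J_V$. The characteristic function $e$ of $H$ is a central idempotent of
$F$ with stabilizer $H$, multiplication by $e$ is restriction to $H$, and
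$eF=E_{J_V}\cong\End(V)$. Since $J$ has no terms of bidegree $(1,0)$ or $(0,1)$,
the products $f_\xi a$ and $af_\xi$ vanish on $G$ for all $a\in F$. So $d=0$ and
$x_\xi=f_\xi$. Finally,
$$b(\xi,\eta)(1)=(f_\xi\ot f_\eta+f_\eta\ot f_\xi)(J)=B(\xi,\eta).$$
Thus the triple extracted from $E_J$ is $(H,V,B)$. \qed

\noindent{\bf Proof of Theorem \ref{main}:}
By Proposition \ref{untwist} and $(*)$, every triangular Hopf algebra is a twist
of some $K(G,W,u)$. By Proposition \ref{twists}, it is isomorphic to some
$A(\cS)$, and isomorphic septuples give isomorphic algebras. The radical $WK$ of
$K$ is a Hopf ideal. It remains one after twisting, which only conjugates the
coproduct and the antipode. This gives the Chevalley property.

Suppose now that $A(\cS)=K^J$ and $A(\cS')=K'^{J'}$ are isomorphic, and identify
both with $A$. Then $J^{-1}$ and $J'^{-1}$ are twists for $A$ as in Proposition
\ref{untwist}, so
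$$J'^{-1}=\Delta_A(x)J^{-1}(x^{-1}\ot x^{-1})$$
for some $x$. Hence $\phi=\Ad(x)$ is an isomorphism $K\to K'$, and by $(*)$ it
comes from an isomorphism $(G,W,u)\to(G',W',u')$. Inverting the last equality and
using $J\Delta_A=\Delta_KJ$, we find
$$(\phi\ot\phi)^{-1}(J')=\Delta_K(x^{-1})J(x\ot x).$$
This twist is gauge equivalent to $J$. By Proposition \ref{twists}, $\phi^{-1}$
takes $(H',V',B')$ to a $G$-conjugate of $(H,V,B)$. So $\cS\cong\cS'$. \qed

\section{Comparison with earlier proofs}

We close by matching the two steps with the earlier work.

\medskip
{\bf 1. Finding the supergroup.} Lemma \ref{split} and the method of its proof
are due to Deligne [De2]; see [O, Sections 3.1 and 3.2] for an exposition. Lemma
\ref{galois}(1) is a case of the normal basis theorem and of the description of
cleft extensions [KC, DT]. Passing to a simple quotient is familiar from
Picard--Vessiot theory, and simple algebras appear in the Tannakian setting in
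[C]. The saving comes from applying Lemma \ref{split} to a single module, the
dual of the regular one. Over a simple ring, its being a sum of lines is exactly
the bijectivity of $\gamma$, and this yields the twist at once. The remaining
parts of [De2] are then not needed: the local splitting of exact sequences, the
fiber functor over a large ring, its descent to the ground field, and Tannakian
reconstruction. The same observation gives uniqueness by a dimension count.

\medskip
{\bf 2. Classifying the twists.} The algebra $E_J$, and the argument of Step 1 in
the proof of Proposition \ref{twists}, go back to Movshev [M] (see also [EG2]).
Clifford algebras appear in this context in [PO] for $G=\mathbf Z_2$, and in the
classification of exact module categories over finite supergroups in [EO, Section
4]. The latter is more general than Proposition \ref{twists}, and is extended to
supergroup schemes in [G2]. The saving here comes from the normalization
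(\ref{gen}). It makes the generators canonical, so that one computation both
produces $B$ and shows that it is an invariant. Neither module categories nor the
minimal parts, coradicals and local Hopf superalgebras used in [EG3] enter the
argument.

\end{document}
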